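\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Contact Terms and Dualities: \\ from the Three Sphere to Seifert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The phases in the three sphere identities of $\mathcal N=2$ dualities have been matched with flat space contact terms in a list of examples. We derive this matching from a much stronger general statement. Suppose that two theories have the same squashed sphere partition function up to contact terms, and that their vacua obey three explicit conditions. Then their Bethe vacua are in bijection, and the flux, handle-gluing and all Seifert fibering operators agree in each vacuum. The duality therefore holds on every Seifert manifold, with the contact terms read from the sphere. We verify the conditions at arbitrary rank for dualities with fundamental, adjoint and antisymmetric matter. For Aharony duality this proves identities that had been tested numerically. For the unitary/symplectic dualities of Amariti and Klare it gives the Witten index, all twisted indices and all Seifert partition functions.}

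\begin{document}
\maketitle

\section{Introduction}

Infrared dualities can seldom be derived, and one relies on quantities that are computable on both sides. In three dimensions the main one is the partition function on the squashed sphere $S^3_b$ \cite{HHL}. The dualities of Aharony \cite{Aharony} and of Giveon and Kutasov \cite{GK}, and their chiral versions \cite{BCC}, correspond to integral identities proved in \cite{Rains,VdB}, as observed in \cite{WY,BCC}.

These identities hold up to a phase. The phase comes from Chern-Simons (CS) terms for background fields, that is from contact terms of conserved currents \cite{BCC,CDFKS}. Amariti and Klare \cite{AK} computed the contact terms in flat space for a list of dual pairs and recovered the phase in each case. They also proposed dualities between $U(N)$ with an adjoint and $USp(2N)$ with an antisymmetric tensor, and asked for further tests, among them the Witten index. These dualities were later placed in a larger web \cite{Benvenuti,AC}.

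Many other backgrounds have since become accessible, through sums over the Bethe vacua of the theory on a circle. Seiberg-like dualities have been matched on $\Sigma_g\times S^1$ \cite{BZ,CK} and on circle bundles over smooth surfaces \cite{CKW17}. Closset, Kim and Willett \cite{CKW} extended the formalism to all Seifert manifolds, with a fibering operator $\G_{q,p}$ for each type of exceptional fiber. A duality then predicts an identity for each $(q,p)$ and each vacuum. They tested such identities numerically in several examples, including Aharony duality.

The sphere is a single manifold, and its partition function mixes all the vacua. It therefore looks like a much weaker test. In this paper we show that, under explicit conditions, it implies all the others:
\begin{itemize}
\item A sphere identity implies the equality of all the Bethe data, vacuum by vacuum, and hence of the partition functions on every Seifert manifold.
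\item The same contact terms appear on all these manifolds. They equal the flat space ones, so the agreement found in \cite{AK} is forced.
\item The conditions hold for the dualities of \cite{Aharony,GK,BCC} with at least one quark, and for the dualities with tensor matter studied in \cite{AK}, at every rank.
\end{itemize}
We use the evaluation of sphere integrals at rational $b^2$ \cite{GaKa,CKW}, and the idea that shifts of the masses encode the vacua \cite{DGG}. The new step is to invert this evaluation and to relate different values of $b^2$.

Section \ref{sec:aspects} collects the partition functions that we need. Section \ref{sec:contact} contains the general theorem. We apply it to fundamental matter in section \ref{sec:fund}, to tensor matter in section \ref{sec:tensor} and to the unitary/symplectic dualities in section \ref{sec:usp}. The two appendices verify the hypotheses.

\section{Aspects of $\mathcal N=2$ theories on curved spaces}
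\label{sec:aspects}

We consider a gauge group of rank $N$ with unitary and simply connected factors, and a flavor torus with flux lattice $\Lambda$. We collect the gauge and flavor parameters in $z=(u,\nu)$. Real masses are imaginary parts of $\nu$.

We choose the $R$-symmetry so that all chiral multiplets have even $R$-charge $2r_I$. Other integer assignments follow by mixing with the flavor symmetry, which amounts to changing the flavor bundles. Each weight defines a nonzero integer linear form $\ell_I(z)$. The W-bosons are included in this list, with $\ell_I$ a root and $r_I=1$.

The CS couplings are an integer symmetric form $K$ and an integer linear form $\kappa$, which describes the mixing with the $R$-symmetry. Both are Weyl invariant, and
\begin{equation}\label{parity}
\kappa(n)\equiv K(n,n) \pmod 2 .
\end{equation}
All fermions, including the gaugini, are quantized so that a positive real mass generates no CS term.

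\subsubsection*{The squashed sphere}

Let $\omega_1,\omega_2>0$, $b^2=\omega_1/\omega_2$, $\omega=(\omega_1+\omega_2)/2$ and $\beta(u)=u^2-2\omega u$. In terms of the hyperbolic gamma function $\Gamma_h$, a chiral multiplet contributes
\begin{equation}\label{phi}
\varphi(u)=e^{\frac{\pi i}{2}B_2(u)}\,\Gamma_h(u),\qquad
B_2(u)=\frac{\beta(u)}{\omega_1\omega_2}+\frac12+\frac{b^2+b^{-2}}{6}.
\end{equation}
This function has poles at $-j\omega_1-k\omega_2$ and zeros at $2\omega+j\omega_1+k\omega_2$, for $j,k\ge0$. It tends to $1$ as $\im u\to+\infty$, and
\[
\varphi(u+\omega_1)=(1-e^{2\pi iu/\omega_2})\varphi(u),\qquad \varphi(u)\varphi(2\omega-u)=e^{\pi iB_2(u)}.
\]
The partition function is
\begin{equation}\label{Z}
Z(\nu)=\frac1{|W|}\int f(z)\prod_{j=1}^N\frac{e^{\frac{\pi i}2B_2(0)}du_j}{i\sqrt{\omega_1\omega_2}},\qquad
f=e^{-\pi i\frac{K(z,z)-2\omega\kappa(z)}{\omega_1\omega_2}}\prod_I\varphi(\ell_I(z)+2r_I\omega).
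\end{equation}
The contours run along the imaginary axis and are bent at infinity towards the side where $f$ decays. The result is continued meromorphically in $\nu$ \cite{VdB}.

We write $Z^h$ for the integral in the more common normalization, built from $\Gamma_h$ and without the factors $e^{\pi iB_2(0)/2}$. Equation \eqref{phi} converts one into the other.

\subsubsection*{Seifert manifolds}

An exceptional fiber is labeled by coprime integers $(q,p)$ with $q\geq1$. Let $p\bar p\equiv1 \bmod q$ and $x=e^{2\pi iu}$. A chiral multiplet with fractional flux $n$ contributes, for $\im u>0$,
\begin{equation}\label{GPhi}
\log\G^\Phi_{q,p}(u)_n=\frac{p\,{\rm Li}_2(x)}{2\pi iq}+\frac{pu-n}{q}\log(1-x)+\sum_{k=0}^{q-1}\Big\{\frac{pk+n}{q}\Big\}\log\big(1-e^{2\pi i\frac{u+k}{q}}\big),
\end{equation}
where braces denote the fractional part. The function $\G^\Phi$ is meromorphic, with a pole of order $\lfloor (pk+n)/q\rfloor$ at each integer $u=-k$. The CS terms contribute
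\begin{equation}
\G^{\rm CS}_{q,p}(z)_n=(-1)^{\kappa(n)}e^{-\frac{\pi i}{q}\left[pK(z,z)-2K(n,z)+(q-1)\kappa(z)+\bar p(K(n,n)+\kappa(n))\right]} .
\end{equation}
A unit gravitational CS term contributes $\chi_{q,p}=\exp\pi i\big(\frac p{12q}-s(p,q)\big)$, with $s(p,q)$ the Dedekind sum. From \eqref{GPhi} one finds, with $K=u^2$ and $\kappa=u$ in the second formula,
\begin{equation}\label{refl}
\frac{\G^\Phi(u)_{n-1}}{\G^\Phi(u)_n}=1-e^{2\pi i\frac{u-\bar pn}{q}},\qquad
\G^\Phi(u)_n\,\G^\Phi(-u)_{q-1-n}=\frac1{\chi^2\,\G^{\rm CS}(u)_n}.
\end{equation}
Every pair $(K,\kappa)$ obeying \eqref{parity} is an integer combination of pairs $(\ell^2,\ell)$. Properties of the CS terms thus follow from those of $\G^\Phi$.

For the full theory, with $n$ and $e$ integer vectors of gauge and flavor fluxes, define
\begin{align}
\g_{q,p}(z)_n&=\big(\sqrt q\,\chi_{q,p}\big)^{-N}\,\G^{\rm CS}_{q,p}(z)_n\prod_I\G^\Phi_{q,p}(\ell_I(z))_{\ell_I(n)+r_I(q-1)},\\
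\Pi^e&=(-1)^{\kappa(e)}e^{2\pi iK(e,z)}\prod_I\big(1-e^{2\pi i\ell_I(z)}\big)^{-\ell_I(e)},\\
\Omega&=e^{-2\pi i\kappa(z)}\prod_I\big(1-e^{2\pi i\ell_I(z)}\big)^{1-2r_I}.
\end{align}
These satisfy
\begin{equation}\label{props}
\g(z+e)_{n+pe}=\g(z)_n,\qquad \g(z)_{n+qe}=\Pi^e\,\g(z)_n,\qquad \overline{\g_{q,p}(z)_n}=\g_{q,-p}(-\bar z)_n .
\end{equation}

Let $X_j=e^{2\pi iu_j}$, and let $P_j$ be the flux operator $\Pi^e$ for the $j$-th gauge flux. The Bethe vacua are the Weyl orbits of solutions of $P_j=1$ that do not lie on a Weyl wall. Their number is the Witten index. In each vacuum the handle-gluing and fibering operators are
\begin{equation}
\HH=\Omega\,\det\Big(-\frac{\partial\log P_i}{\partial\log X_j}\Big),\qquad
\G_{q,p}(\nu)_m=\sum_{n\in\mathbb Z^N/q\mathbb Z^N}\g_{q,p}(u,\nu)_{(n,m)},
\end{equation}
with $m\in\Lambda$. For $q=1$ one has $\G_{1,p}(\nu)_m=\F^{\,p}\,\Pi^m$, where $\F$ does not vanish. The partition function on a Seifert manifold of genus $g$ with fibers $(q_i,p_i)$ is
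\begin{equation}\label{seifert}
Z_{\mathcal M}=\sum_{\rm vacua}\HH^{g-1}\,\Pi^{m_0}\prod_i\G_{q_i,p_i}(\nu)_{m_i}.
\end{equation}
This is the formula of \cite{CKW}, written for even $R$-charges. Their quantization of the gaugini differs from ours by contact terms.

\subsubsection*{The sphere as a Seifert manifold}

Take $\omega_1=q_1$, $\omega_2=q_2$ and $q_1p_2+q_2p_1=1$. Then \cite{CKW}
\begin{equation}\label{fact}
\Big(\frac{e^{\frac{\pi i}2B_2(0)}}{i\sqrt{q_1q_2}}\Big)^{N} f(z-n_1q_2-n_2q_1)=\frac{\g_{q_1,p_1}(z)_{n_1}\,\g_{q_2,p_2}(z)_{n_2}}{\Omega(z)} .
\end{equation}
It is enough to check this for one chiral multiplet. The two sides then have the same zeros and poles, the same multiplier under $u\to u+q_1q_2$, and the same limit at $+i\infty$. The logarithm of their ratio grows at most polynomially, so it vanishes. The constant in \eqref{fact} follows from Dedekind reciprocity,
\begin{equation}\label{grav}
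\chi_{q_1,p_1}\chi_{q_2,p_2}=\chi_b\equiv\exp\pi i\Big(\frac14-\frac{b^2+b^{-2}}{12}\Big).
\end{equation}
The \emph{Bethe sum formula} is the statement that \eqref{Z} agrees with \eqref{seifert}:
\begin{equation}\label{BS}
Z(\nu-m_1q_2-m_2q_1-m_0q_1q_2)=\sum_{\rm vacua}\Pi^{m_0}\,\frac{\G_{q_1,p_1}(\nu)_{m_1}\,\G_{q_2,p_2}(\nu)_{m_2}}{\HH}.
\end{equation}
It was obtained by contour arguments in \cite{GaKa,CKW}. We need it at arbitrary rank and with tensor matter, and we prove it for these theories in appendix \ref{app:sum}.

\section{Contact terms and duality}
\label{sec:contact}

Consider two theories $A$ and $B$ with the same flavor lattice. We include the relative flavor and flavor-$R$ contact terms in the couplings $(K,\kappa)$ of $B$. What is left of the phase does not depend on $\nu$, and the sphere identity reads
\begin{equation}\label{id}
Z^A(\nu)=c\,\chi_b^{\,k_g}\,Z^B(\nu),\qquad c\in\mathbb C^*,\quad k_g\in\mathbb R,
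\end{equation}
with $c$ and $k_g$ independent of $b$.

\begin{theorem}
Assume \eqref{id} for all rational $b^2$, and assume that for generic $\nu$:
\begin{itemize}
\item[(a)] both theories have finitely many vacua, with $\HH\neq0,\infty$, and obey \eqref{BS};
\item[(b)] the flavor flux operators $\Pi^m$ distinguish the vacua of $A$, and $B$ has no more vacua than $A$;
\item[(c)] for every vacuum of $A$ and every $(q,p)$, some $\G^A_{q,p}(\nu)_m$ is nonzero.
\end{itemize}
Then $c$ is real, and there is a bijection between the vacua under which
\begin{equation}\label{main}
\Pi_A^m=\Pi_B^m,\qquad \HH^A=c^{-1}\HH^B,\qquad \G^A_{q,p}(\nu)_m=\chi_{q,p}^{\,k_g}\,\G^B_{q,p}(\nu)_m
\end{equation}
for all $(q,p)$ and $m$. On every Seifert manifold, and for all flavor fluxes,
\begin{equation}\label{mainZ}
Z^A_{\mathcal M}=c^{1-g}\prod_i\chi_{q_i,p_i}^{\,k_g}\;Z^B_{\mathcal M}.
\end{equation}
\end{theorem}

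If $|c|=1$, as in all our applications, then $c=\pm1$. This sign is the $R$-symmetry contact term.

\begin{proof}
We absorb $\chi_{q,p}^{k_g}$ into $\G^B_{q,p}$. By \eqref{grav} this removes $\chi_b^{k_g}$ from \eqref{id}.

\emph{Separating the vacua.} Insert \eqref{BS} in \eqref{id} and regard both sides as functions of $m_0\in\Lambda$. Each is a finite linear combination of the characters $m_0\mapsto\Pi^{m_0}$, and distinct characters are linearly independent.

Take first the fibers $(1,1)$ and $(1,0)$. The coefficients $\F/\HH$ are nonzero, so every character of $A$ occurs in $B$. By (b) this defines a bijection of vacua with $\Pi_A^m=\Pi_B^m$.

For any other pair of fibers we can now compare coefficients. In each vacuum, with $h=\HH^A/\HH^B$ and for all $m_1,m_2$,
\begin{equation}\label{pair}
\G^A_{q_1,p_1}\G^A_{q_2,p_2}=h\,c\;\G^B_{q_1,p_1}\G^B_{q_2,p_2}\qquad\text{if } q_1p_2+q_2p_1=1 .
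\end{equation}

\emph{Reversing the orientation.} The Bethe equations, $\Pi^m$ and $\HH$ are rational functions of $e^{2\pi iz}$ with real coefficients. Hence $z\to-\bar z$ maps vacua to vacua, conjugates $h$, and commutes with the bijection. Conjugate \eqref{pair} at $-\bar\nu$ and use \eqref{props}. This gives
\begin{equation}\label{pairbar}
\G^A_{q_1,p_1}\G^A_{q_2,p_2}=h\,\bar c\;\G^B_{q_1,p_1}\G^B_{q_2,p_2}\qquad\text{if } q_1p_2+q_2p_1=-1 .
\end{equation}

\emph{Fixing $h$.} Pair the fibers $(1,1)$, $(1,-1)$ and $(2,1)$ with the trivial fiber $(1,0)$:
\[
\F^A=hc\,\F^B,\qquad (\F^A)^{-1}=h\bar c\,(\F^B)^{-1},\qquad \G^A_{2,1}=hc\,\G^B_{2,1}.
\]
The first two relations give $(hc)(h\bar c)=1$. Equation \eqref{pairbar} for the fibers $(2,1)$ and $(1,-1)$ then gives
\[
\G^A_{2,1}=(h\bar c)(hc)\,\G^B_{2,1}=\G^B_{2,1}.
\]
By (c) we conclude that $hc=1$. Then also $h\bar c=1$, so $c$ is real. Moreover $\F^A=\F^B$, which is \eqref{main} for $q=1$.

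\emph{Induction on $q$.} Let $q\ge2$. There is a fiber $(q',p')$ with $0<q'<q$ and $qp'+q'p=1$. By induction $\G^A_{q',p'}=\G^B_{q',p'}$, and by (c) this is nonzero for some flux. Dividing \eqref{pair} by it gives $\G^A_{q,p}=\G^B_{q,p}$ for every flux. Equation \eqref{mainZ} follows from \eqref{seifert}.
\end{proof}

A condition like (b) is necessary. The $U(1)^2$ CS theories with $K=4u_1u_2$ and $K=2u_1^2-2u_2^2$, without flavor backgrounds, agree on $S^3_b$. They differ on $\mathbb{RP}^3$, where only the second one vanishes.

\subsubsection*{Flat space}

Let $\nu=\nu_0+is\mu$, with $\mu$ real and $s\to\infty$. We say that a vacuum \emph{becomes topological} if all matter fields become heavy and the vacuum tends to a Bethe vacuum of the remaining pure CS theory, whose levels are nondegenerate.

By \eqref{GPhi} and \eqref{refl}, a field of large positive mass contributes $1$, and a field of large negative mass contributes an inverse CS term. The corrections are exponentially small in $s$. These contributions are the one loop shifts of the levels in flat space.

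\begin{corollary}
Suppose that a vacuum of $A$ and its partner in $B$ both become topological. Then \eqref{main} holds exactly for the limiting vacua of the two pure CS theories, taken with their one loop levels. In particular, the counterterms in the sphere identity equal the relative contact terms computed in flat space.
\end{corollary}

\begin{proof}
The limiting solutions are nondegenerate, so the exact solutions approach them exponentially fast. In a pure CS theory, $\Pi^m$ and $\HH$ are constants times exponentials of linear functions of $\nu$. Their exponents are the flat space contact terms $k_{ab}-k_{aG}k_{GG}^{-1}k_{Gb}$, with $b$ a flavor or the $R$-symmetry. By \eqref{main} the ratios of these expressions in $A$ and $B$ tend to $1$ and $c^{-1}$ for all $\nu_0$. They therefore take these values identically.

Each term of $\G_{q,p}$ is a constant times a Gaussian in $\nu$ that is fixed by the same exponents. After dividing by this common Gaussian, the limit of \eqref{main} equates the remaining constants.
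\end{proof}

This is the comparison that is carried out pair by pair in \cite{AK}.

\subsubsection*{The theories of interest}

We consider $U(N)_k$ with $n_f$ fundamentals and $n_a$ antifundamentals, with or without an adjoint. We also consider $USp(2N)_k$ with $n$ fundamentals and an antisymmetric tensor. The tensors include their traces, and any number of singlets may be added. Here $k$ is the level appearing in $Z^h$, with $USp(2)_k=SU(2)_k$. The symplectic levels of \cite{AK} are twice ours. Set
\[
L=\frac{n_f+n_a}{2}+\max\Big(|k|,\frac{|n_f-n_a|}2\Big)\quad\text{for } U(N),\qquad L=|k|+\frac n2-1\quad\text{for }USp(2N).
\]

\begin{proposition}
Let $L\ge1$, and let the masses of the charged fields and the FI parameter be generic.
\begin{enumerate}
\item Condition (a) holds. The Witten index is $\binom LN$ without a tensor and $\binom{N+L-1}{N}$ with a tensor.
\item For $U(N)$ with $n_f+n_a\geq1$ and charged matter of $R$-charge zero, any nonzero topological flux distinguishes the vacua, and (c) holds with $m=0$.
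\end{enumerate}
\end{proposition}

The proof is given in the appendices. For the unitary theories the counting of vacua is known \cite{TV,ClKh}.

\subsection{A warm-up example}

Let $A$ be $U(1)$ with one chiral multiplet $\ell=u$ and $K=2u\zeta$. Let $B$ be a singlet $\ell=-\zeta$ with $K=\zeta^2$ and $\kappa=-\zeta$. All $R$-charges vanish. The Fourier transform formula for $\Gamma_h$ is \eqref{id} with $c=1$ and $k_g=0$.

With $y=e^{2\pi i\zeta}$ the vacuum is $X=1-y$. On both sides $\Pi=1-y$ and $\HH=y-1$. The theorem gives
\begin{equation}
\frac1{\sqrt q\,\chi_{q,p}}\sum_{n=0}^{q-1}\G^\Phi_{q,p}(u)_n\,e^{-\frac{2\pi i}q(pu\zeta-n\zeta-mu+\bar pnm)}=\G^{\rm CS}_{q,p}(\zeta)_m\,\G^\Phi_{q,p}(-\zeta)_{-m}.
\end{equation}
For $q=p=1$ this is Euler's relation between ${\rm Li}_2(y)$ and ${\rm Li}_2(1-y)$. For general $q$ it is the Fourier transform of the cyclic dilogarithm, with its exact phase.

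\section{Dualities with fundamental matter}
\label{sec:fund}

\subsubsection*{Aharony duality}

\begin{itemize}
\item Theory $A$ is $U(N)_0$ with $F\geq N$ flavors.
\item Theory $B$ is $U(\tilde N)_0$, $\tilde N=F-N$, with $F$ flavors, $F^2$ mesons and two monopole singlets.
\end{itemize}
Let $Z^h_{U(N)}(\mu,\tilde\mu,\lambda)$ have quarks $\Gamma_h(\mu_a-u_j)\Gamma_h(\tilde\mu_a+u_j)$ and FI factor $e^{\pi i\lambda\sum u_j/\omega_1\omega_2}$. Put $\Sigma=\sum\mu_a$ and $\tilde\Sigma=\sum\tilde\mu_a$. The sphere identity is \cite{VdB,BCC}
\begin{multline}
Z^h_{U(N)}(\mu,\tilde\mu,\lambda)=e^{\frac{\pi i\lambda(\Sigma-\tilde\Sigma)}{2\omega_1\omega_2}}\,Z^h_{U(\tilde N)}(\omega-\tilde\mu,\omega-\mu,-\lambda)\\
\times\prod_{a,b}\Gamma_h(\mu_a+\tilde\mu_b)\prod_\pm\Gamma_h\Big((\tilde N+1)\omega-\frac{\Sigma+\tilde\Sigma\pm\lambda}2\Big).
\end{multline}
We set $\lambda=\tilde\Sigma-\Sigma-2\zeta-2(\tilde N+1)\omega$ and shift the magnetic $u_j$ by $\omega$. All $R$-charges are then even, and \eqref{phi} brings the identity to the form \eqref{id} with $|c|=1$.

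The gauge parts of $\kappa$ are $-(\tilde N+1)\sum u_j$ in $A$ and $-(N-1)\sum u_j$ in $B$. The relative flavor couplings are
\begin{align}
\Delta K&=\tilde N\sum_a(\mu_a^2+\tilde\mu_a^2)+\Sigma^2+\tilde\Sigma^2+\zeta^2+2\zeta(\Sigma-\tilde\Sigma),\nonumber\\
\Delta\kappa&=(\tilde N-1)\Sigma+(\tilde N+1)\tilde\Sigma-\zeta .
\end{align}
All couplings obey \eqref{parity}. Both theories have $L=F$ and $\binom FN$ vacua, so the proposition gives (a), (b) and (c). Hence \eqref{main} holds for all $N$, $F$ and $(q,p)$.

\subsubsection*{Giveon-Kutasov and chiral dualities}

\begin{itemize}
\item Theory $A$ is $U(N)_k$ with $(n_f,n_a)$ quarks, $n_f+n_a\ge1$ and $N\le L$.
\item Theory $B$ is $U(L-N)_{-k}$, with the quarks and singlets described in \cite{BCC}.
\end{itemize}
This covers Giveon-Kutasov duality and the $(p,0)$, $(p,q)$ and $(p,q)^*$ dualities. Their sphere identities are real mass limits of the previous one \cite{VdB,BCC}. In such a limit each heavy $\varphi$ is replaced by $1$ or by $e^{\pi iB_2}$. This preserves even $R$-charges, integer levels and \eqref{parity}, so the identities have the form \eqref{id}. Both theories have $\binom LN$ vacua, and the theorem applies.

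\section{Dualities with tensor matter}
\label{sec:tensor}

We next consider the gauge theories with $L=1$ studied in \cite{KKP,AK}, which are dual to singlets. The tensor has mass parameter $\tau$. There are two parent identities \cite{VdB}. For $U(N)_0$ with one flavor,
\begin{equation}
Z^h=e^{\frac{\pi iN\lambda(\mu-\tilde\mu)}{2\omega_1\omega_2}}\prod_{j=0}^{N-1}\Gamma_h((j+1)\tau)\,\Gamma_h(\mu+\tilde\mu+j\tau)\prod_\pm\Gamma_h\Big(\omega-\frac{\mu+\tilde\mu\pm\lambda}2-j\tau\Big).
\end{equation}
For $USp(2N)_0$ with four fundamentals,
\begin{equation}
Z^h=\prod_{j=0}^{N-1}\Gamma_h((j+1)\tau)\,\Gamma_h\Big(2\omega-\sum_a\mu_a-(N-1+j)\tau\Big)\prod_{a<b}\Gamma_h(\mu_a+\mu_b+j\tau).
\end{equation}
In the first we set $\lambda=\tilde\mu-\mu-2\zeta-2\omega$. All $R$-charges are then even, and \eqref{phi} gives integer couplings obeying \eqref{parity}.

Real mass limits produce $U(N)_{1/2}$ with one quark, $U(N)_1$ with none, and $USp(2N)_{2-n/2}$ with $n\le3$ fundamentals. As before they preserve the form \eqref{id}.

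Here we take $A$ to be the theory of singlets. It has one vacuum and nonvanishing fibering operators. The gauge theory has one vacuum by the proposition. The theorem therefore applies to all these dualities.

\section{Dualities between $U(N)$ and $USp(2N)$ theories}
\label{sec:usp}

\subsubsection*{$U(N)_0$ and $USp(2N)_1$}

We use the parameters $\nu=(\mu_1,\dots,\mu_4,\tau)$ and $\Lambda=\mathbb Z^5$. All matter fields have $R$-charge zero.
\begin{itemize}
\item Theory $A$ is $U(N)_0$ with an adjoint, quarks $\mu_1-u_j$, $\mu_2-u_j$ and antiquarks $\mu_3+u_j$, $\mu_4+u_j$. It has $2N$ singlets $\mu_1+\mu_2+j\tau$ and $\mu_3+\mu_4+j\tau$, with $0\le j<N$. The FI parameter is $\lambda=\mu_3+\mu_4-\mu_1-\mu_2$.
\item Theory $B$ is $USp(2N)_1$ with an antisymmetric and four fundamentals $\mu_a\pm u_j$. Its CS factor in $Z^h$ is $e^{-2\pi i\sum u_j^2/\omega_1\omega_2}$.
\end{itemize}
Compared with \cite{AK} we have moved the singlets to the unitary side. The value of $\lambda$ is no restriction, since it can be reached by a common shift of the $u_j$. The sphere identity \cite{VdB,AK} is
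\begin{equation}\label{usp}
Z^h_A=e^{-\frac{\pi i\Theta}{\omega_1\omega_2}}Z^h_B,\qquad
\Theta=\sum_{j=0}^{N-1}\Big[\mu_1\mu_2+\mu_3\mu_4+j\tau\sum_a\mu_a+j(j-1)\tau^2\Big].
\end{equation}

We convert it with \eqref{phi}. The gauge couplings become
\begin{equation}
K_A=\sum_{i\ne j}(u_i-u_j)^2+2\sum_ju_j^2,\qquad K_B=(4N+6)\sum_ju_j^2,\qquad \kappa_A=\kappa_B=0,
\end{equation}
with no mixed terms. The flavor terms generated in $B$, minus those generated in $A$, are
\[
\sum_{j=0}^{N-1}\Big[j\beta(\tau)+\tfrac12\sum_a\beta(\mu_a)-\tfrac12\beta(\mu_1+\mu_2+j\tau)-\tfrac12\beta(\mu_3+\mu_4+j\tau)\Big]=-\Theta .
\]
They cancel the phase in \eqref{usp}. Including gaugini, $A$ has $2N^2+6N$ fermions and $B$ has $4N^2+8N$. Therefore
\begin{equation}
Z^A=e^{-\pi iN(N+1)B_2(0)}Z^B=\chi_b^{2N(N+1)}Z^B ,
\end{equation}
that is $c=1$ and $k_g=2N(N+1)$.

Both theories have $L=2$. Up to a gauge shift, $\Lambda$ contains twice the unit topological flux. The proposition thus gives (a), (b) and (c). We conclude that for every $N$ \emph{both theories have Witten index $N+1$, and on every Seifert manifold, with arbitrary fluxes in $\Lambda$,}
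\begin{equation}\label{uspZ}
Z^A_{\mathcal M}=\prod_i\chi_{q_i,p_i}^{2N(N+1)}\;Z^B_{\mathcal M}.
\end{equation}
In particular the twisted indices agree in every genus.

The flat space picture is simple. For large positive masses no CS term is generated, and the two theories flow to the bosonic CS theories $U(N)_{2,2}$ and $USp(2N)_1$. Both have $N+1$ lines and central charge $N(2N+1)/(N+2)$. The level $k_g$ is twice the difference in the number of gaugini.

As a check, take $N=1$ in this limit and drop the adjoint singlet common to both sides. Theory $A$ has vacua $u=0,\frac12$, with $\HH=-2$ and $\F=e^{-\pi i/12}(1,-i)$. Theory $B$ has vacua $u=\frac16,\frac13$, with $\HH=-2$ and $\F=e^{-5\pi i/12}(1,-i)$. The ratio is $e^{\pi i/3}=\chi_{1,1}^4$, as \eqref{main} requires.

\subsubsection*{$U(N)_1$ and $USp(2N)_2$}

Sending $\mu_2,\mu_4\to+i\infty$ gives the second duality of \cite{AK}.
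\begin{itemize}
\item Theory $A$ is $U(N)_1$ with an adjoint and one flavor.
\item Theory $B$ is $USp(2N)_2$ with an antisymmetric and two fundamentals.
\end{itemize}
In the normalization \eqref{Z} the heavy fields simply drop out of the sphere identity. The forms $K_A$, $K_B$ and the constants $c$, $k_g$ are unchanged, and again $L=2$. The Witten index is $N+1$, and \eqref{uspZ} holds for this pair too.

\section{Conclusions}

We have shown that, under conditions (a)--(c), the squashed sphere determines the Bethe vacua and all the operators in \eqref{seifert}. One integral identity then proves a duality at the level of all Seifert partition functions and fixes its contact terms on all of them. For the dualities that we discussed the conditions have been verified, so the only inputs are the published sphere identities and the localization formula \eqref{seifert}.

Some questions remain open. The superconformal index is not of the form \eqref{seifert}, and our argument does not cover it. A polynomial superpotential for the tensor freezes $\tau$, so the proposition does not apply to such theories, and the conditions must be checked separately. Finally, we have not extended the unitary/symplectic duality to more flavors, a problem also raised in \cite{AK}.

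\appendix

\section{Bethe vacua}
\label{app:vacua}

Let $M_a=e^{2\pi i\mu_a}$, $\tilde M_b=e^{2\pi i\tilde\mu_b}$ and $t=e^{2\pi i\tau}$. The Bethe equations of the theories in the proposition are
\begin{equation}\label{P}
P_j=\varrho(X_j)\prod_{i\ne j}\prod_{\pm}\frac{X_j-tX_i^{\pm1}}{tX_j-X_i^{\pm1}}=1,\qquad \varrho=\frac{a(X)}{d(X)} .
\end{equation}
The lower sign occurs only for $USp(2N)$, and the product is absent without a tensor. For $U(N)$,
\[
\varrho=\pm e^{2\pi i\zeta}X^{k+\frac{n_f+n_a}2}\,\frac{\prod_a(1-M_a/X)}{\prod_b(1-\tilde M_bX)},
\]
and $a,d$ are coprime polynomials. For $USp(2N)$ we have $a=X^{k+n/2}\prod_a(1-M_a/X)$ and $d(X)=a(1/X)$.

Put $v=X$ and $S=a-d$ in the unitary case. Put $v=X+1/X$ and $S=(a-d)/(X-1/X)$ in the symplectic case. Then $S(v)$ is a polynomial of degree $L$. Its roots are generically simple, and they correspond to points $x_1,\dots,x_L\in\mathbb C^*$ with $\varrho(x_l)=1$. For $U(N)$ this follows by varying $\zeta$. For $USp(2N)$ it follows by sending all $M_a$ to $0$ or to $\infty$, where $S$ becomes a Chebyshev polynomial. This also shows that $x_l\neq\pm1$.

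Let $Q(v)=\prod_j(v-v_j)$ and
\[
Q_\pm=\frac{Q(v(t^{\pm1}X))-Q(v(X))}{v(t^{\pm1}X)-v(X)} .
\]
Define a polynomial $R(v)$ by
\[
R=t^{N-1}aQ_--dQ_+\quad\text{for }U(N),\qquad R=\frac{aQ_--dQ_+}{X-1/X}\quad\text{for }USp(2N),
\]
and by $R=S$ when there is no tensor. After clearing denominators, \eqref{P} reads $E_j=0$, where $E_j=R(v_j)$ for $U(N)$ and $E_j=(X_j-1/X_j)R(v_j)$ for $USp(2N)$. Every vacuum has $Q\mid R$.

\subsection{Counting the vacua}

\subsubsection*{No solutions at the boundary}

We follow the standard argument for spin chains \cite{TV}. Suppose that $E_j=0$ for all $j$ and that some charged matter field is massless. The numerator and denominator of each $P_j$ then vanish together or not at all.

Call the $X_j$ the eigenvalues, including their inverses in the symplectic case. The numerator for an eigenvalue $Y$ vanishes only if $Y=M_a$, or if $Y/t$ is an eigenvalue with a different index. The denominator vanishes only if $Y=1/\tilde M_b$, or if $tY$ is such an eigenvalue. Here $\tilde M=M$ for $USp(2N)$. Following this chain in both directions leads to a relation $M_a\tilde M_bt^i=1$, which is not generic.

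Next consider a sequence with all $P_j\to1$ and with $X_j\to\infty$ exactly for $j$ in a nonempty set $J$. In the symplectic case we may assume that all $|X_j|\ge1$. In $\prod_{j\in J}P_j$ the factors that depend on ratios within $J$ cancel, and the other tensor factors tend to $1/t$. The product tends to $0$, to $\infty$, or to $\varrho(\infty)^{|J|}$ times a power of $t$. Generically none of these is $1$, and this stays true as $t\to1$. The case $X_j\to0$ is the same.

The solutions of \eqref{P}, including those on Weyl walls, thus form a compact affine variety, hence a finite set. Outside any neighborhood of this set, $P$ stays away from $(1,\dots,1)$.

\subsubsection*{The number of vacua}

Without a tensor, $Q\mid S$ has $\binom LN$ solutions, all nondegenerate and off the walls.

With a tensor, $R=SQ'$ at $t=1$. The solutions of $Q\mid SQ'$ are $Q=\prod_l(v-v(x_l))^{n_l}$ with $\sum n_l=N$. Each is simple. Indeed, for the local factor $Q_l$ the condition reads $(v-v(x_l))Q_l'=n_lQ_l$, which is a nondegenerate linear system for its coefficients. No root escapes as $t\to1$. So for generic $t$ near $1$ there are at most $\binom{N+L-1}N$ solutions of $Q\mid R$.

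Conversely, put $t=e^\epsilon$ and $X_j=x_le^{\sqrt\epsilon\,\eta_j}$ for $n_l$ of the indices. As $\epsilon\to0$, the equations $\epsilon^{-1/2}\log P_j=0$ become
\begin{equation}\label{hermite}
x_l\varrho'(x_l)\,\eta_j=\sum_{i\neq j}\frac2{\eta_j-\eta_i},
\end{equation}
with the sum over the same cluster. These are Stieltjes' equations, solved by the rescaled zeros of a Hermite polynomial. The zeros are distinct. The Jacobian is nonzero, being proportional to the Hessian of a strictly convex function. The implicit function theorem gives one nondegenerate vacuum for each $(n_l)$.

The bound is therefore saturated. For generic parameters every solution of $Q\mid R$ is a nondegenerate vacuum, and there are $\binom{N+L-1}N$ of them.

\subsubsection*{Solutions on the walls}

At a solution of \eqref{P} on a wall we thus have $Q\nmid R$. The remainder $\sum_{i<N}c_iv^i$ of $R$ modulo $Q$ has a nonzero coefficient there, and $R(v_j)=\sum_ic_iv_j^i$. Cramer's rule shows that, near such a solution,
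\begin{equation}\label{ideal}
\Delta\equiv\prod_{\alpha>0}2\sin\pi\alpha(u)\ \in\ \mathcal I\equiv(P_1-1,\dots,P_N-1).
\end{equation}

\subsection{Conditions (b) and (c)}

Let the gauge group be $U(N)$ with $n_f+n_a\ge1$. We fix generic masses and vary $\zeta$.

\subsubsection*{Monodromy and separation}

The roots $x_l$ form a cover of the $\zeta$-plane. It is connected, because $\varrho$ has a simple zero or pole.

The critical points of $\varrho$ in $\mathbb C^*$ are simple for generic masses, by Sard's theorem. The critical values are distinct, because the derivative of $\log\varrho$ with respect to one mass takes different values at different points. The monodromy group is transitive and generated by transpositions, so it is the full symmetric group $S_L$.

Up to a common factor, the topological flux operator is $\prod_jX_j$. It equals $\prod_lx_l^{n_l}$, exactly when there is no tensor and in the limit $t\to1$ otherwise. Suppose that a power of it agrees identically on two vacua. Then $\prod_lx_l^{\delta_l}=1$, where $\delta$ is a nonzero multiple of $n-n'$.

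A transposition gives $(x_i/x_j)^{\delta_i-\delta_j}=1$. The ratio $x_i/x_j$ is not a constant root of unity, since the generic zeros and poles of $\varrho$ have no rotational symmetry. So all $\delta_l$ are equal. Their sum vanishes, and hence $n=n'$.

\subsubsection*{Nonvanishing}

Let $\psi_l(m)$ be the fibering operator, at the root $x_l$, of the $U(1)$ theory with gauge flux operator $\varrho$. Here $m\in\mathbb Z$ is the topological flux and the other flavor fluxes vanish. The flux $m$ enters the $n$-th term through $\xi^m$, where $\xi=e^{2\pi i(u-\bar pn)/q}$. Thus $\psi_l$ is a discrete Fourier transform of nonzero numbers, and
\begin{equation}\label{eigen}
\psi_l\not\equiv0,\qquad \psi_l(m+q)=x_l\,\psi_l(m).
\end{equation}

Without an adjoint, \eqref{refl} shows that the W-bosons and their CS terms give
\[
\prod_{i<j}\frac{\xi_j-\xi_i}{X_j-X_i},
\]
up to factors that we include in the $U(1)$ theory. In the vacuum labeled by $l_1,\dots,l_N$, the operator $\G_{q,p}$ is therefore a nonzero multiple of $\det_{i,j}\psi_{l_j}(m+i-1)$.

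Consider such determinants of any size $s\le L$. Whether they vanish identically in $\zeta$ does not depend on the chosen roots, because the monodromy is $S_L$. It does not depend on $m$ either. By \eqref{props}, $m$ can be shifted by $q$, and also by $p$ through $\zeta\to\zeta+1$.

Suppose that $s$ is the smallest size for which they vanish. By \eqref{eigen}, $s\ge2$. At generic $\zeta$ all determinants of size $s-1$ are nonzero. Consecutive $s\times s$ matrices then have the same one dimensional kernel, so $s$ of the sequences $\psi_l$ are linearly dependent. This contradicts \eqref{eigen}, since the $x_l$ are distinct. Hence (c) holds with $m=0$. In particular $\psi_l(0)\neq0$ generically.

With an adjoint, \eqref{refl} combines the adjoint, the W-bosons and their CS terms into
\[
\G^\Phi(\tau)_0^N\prod_\alpha\frac{\G^\Phi(\tau+\alpha(u))_{\alpha(n)}}{\G^\Phi(\alpha(u))_{\alpha(n)}} .
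\]
On the solutions \eqref{hermite} we have $\tau/\alpha(u)\to0$, so the product over roots tends to $1$. Then $\G_{q,p}(\nu)_0/\G^\Phi(\tau)_0^N$ tends to a nonzero multiple of $\prod_l\psi_l(0)^{n_l}$. This proves (c).

\section{The partition function as a sum over vacua}
\label{app:sum}

We now prove \eqref{BS} for the theories in the proposition, using a Thom form in the manner of Mathai and Quillen \cite{MQ}. By \eqref{fact} it is enough to take $m_i=0$. Both sides continue analytically in $\nu$, so it is also enough to work in one open set of parameters. Singlets are constant factors and will be ignored.

Put $D=q_1q_2$, $y=\im u$ and $w_j=\log|P_j|$. For $n\in\mathbb Z^N$ we have
\begin{equation}\label{quasi}
f(u-Dn)=P^n f(u).
\end{equation}

\subsection{An estimate}

The function $\log|\varphi(u)|-\frac{\re u}D\log|1-e^{2\pi iu}|$ has period $D$. It is therefore bounded in modulus by a constant times $1+\big|\log|1-e^{2\pi iu}|\big|$.

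For each charged matter weight let $\lambda_I=\max(0,-\log|1-e^{2\pi i\ell_I}|)$. The W-bosons give Gaussians times sines. Summing all contributions we obtain
\begin{equation}\label{est1}
\log|f|\le-\frac{\re u\cdot w}{D}-M\sum_I\lambda_I+C|y|+C' .
\end{equation}
Here $M$ can be made as large as we like by increasing the real parts of the $\mu_a$, $\tilde\mu_b$ and $\tau$. The constant $C$ depends only on the real parts of the parameters.

We take the contour $\re u_j=V_j\equiv\theta(y_j)$, with $\theta$ smooth and $|\theta'|\le1$. The function $\theta$ vanishes on a large interval containing all the real masses. Further out it has slope $\pm1$ and the sign of $\log|\varrho|$. For $USp(2N)$ it is odd. No pole is met if the quark parameters have positive real parts and $\re\tau>|\im\tau|$.

At each end, $\log|\varrho|$ is asymptotically linear in $y$. If its slope vanishes, its constant value can be made large. For $U(N)$ we do this with $\im\zeta$, and for $USp(2N)$ with $\sum_a\im\mu_a$. Hence $\theta(y)\log|\varrho|\geq T|y|-C'$, with $T$ as large as we like.

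The tensor factors enter $V\cdot w$ multiplied by $V_i\mp V_j$, and $|V_i\mp V_j|\le|y_i\mp y_j|$. The right side of this inequality is bounded wherever the corresponding factor is close to a zero or a pole. These terms are therefore at least $-C''(1+|y|+\sum\lambda_I)$, where $C''$ depends only on $\im\tau$.

We choose first $\im\tau$, then the real parts, and then $T$. With $Y=\re u-V$, \eqref{est1} becomes
\begin{equation}\label{est2}
|f|\,e^{Y\cdot w/D}\le C'\exp\Big(-|y|-M'\sum_I\lambda_I\Big),
\end{equation}
with $M'$ arbitrarily large.

\subsection{Localization on the Bethe equations}

For $s>0$ let $\Psi=Y-sw$ and
\begin{equation}
I(s)=\int f\prod_{j=1}^N du_j\wedge\frac{e^{-\Psi_j^2/2sD}\,d\Psi_j}{\sqrt{2\pi sD}} .
\end{equation}
The integral runs over $\mathbb C^N$ minus the hyperplanes where a matter field is massless. Each plane is oriented by $dy_j\wedge d\re u_j$. Expanding the square gives
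\[
|f|\,e^{-|\Psi|^2/2sD}=|f|\,e^{Y\cdot w/D}\;e^{-|Y|^2/2sD-s|w|^2/2D}.
\]
The derivatives of $w$ grow at most like $\sum_Ie^{\lambda_I}$. For large $M'$, \eqref{est2} therefore ensures convergence and the absence of boundary terms, both at the hyperplanes and at infinity.

The form $f\,d^Nu$ is closed, and the Gaussian form is the pullback of a closed form under $\Psi/\sqrt s$. By Stokes' theorem $I(s)$ does not depend on $s$. For $s\to0$ we rescale $Y$ by $\sqrt s$. Dominated convergence shows that $I$ is the integral of $f\,d^Nu$ over the contour $Y=0$.

For $s\to\infty$ we fold the integral to $0\le\re u_j<D$ with \eqref{quasi}, and apply Poisson summation to the resulting Gaussian sum over $n$. With $\mathcal W=\log P$,
\begin{equation}
I(s)=D^{-N}\int f\prod_jdu_j\wedge(dY_j-s\,dw_j)\sum_{\text{branches of }\mathcal W}e^{\mathcal W\cdot Y/D-s|\mathcal W|^2/2D}.
\end{equation}
By appendix \ref{app:vacua}, $|\mathcal W|$ is bounded below away from the solutions of $P=1$. By \eqref{est2} that region does not contribute in the limit. At a nondegenerate solution only the highest power of $s$ survives, and the Gaussian integral gives
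\[
\frac{(-2\pi i)^Nf}{\det(\partial\mathcal W/\partial u)}=\frac f{\det(-\partial\log P/\partial\log X)} .
\]

To treat degenerate solutions, multiply $f$ by $e^{\varepsilon\cdot u}$ with $\varepsilon\in\mathbb C^N$ small and generic. The estimates are uniform in $\varepsilon$, and all solutions become nondegenerate by Sard's theorem. As $\varepsilon\to0$, the contributions near each original solution tend to $(-2\pi i)^N$ times the Grothendieck residue of $f\,d^Nu/\prod_j\mathcal W_j$ \cite[ch.~5]{GH}.

Each solution $X$ has $D^N$ lifts $u-n_1q_2-n_2q_1$, with $n_i$ running modulo $q_i$. By \eqref{fact}, summing over the lifts turns the numerator, including the constant in the measure, into $\G_{q_1,p_1}\G_{q_2,p_2}/\Omega$. The solutions off the walls form free Weyl orbits. They cancel the factor $1/|W|$ and give the right side of \eqref{BS}.

It remains to show that a solution on a wall contributes nothing. Each $\G_{q,p}$ has at most simple poles on the walls, and $\Omega^{-1}$ is $\Delta^2$ times a unit. The numerator is thus a unit times the product of the holomorphic functions $\Delta\G_{q_1,p_1}$ and $\Delta\G_{q_2,p_2}$.

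By Weyl invariance and \eqref{props}, $\Delta\G_{q_1,p_1}$ is odd modulo $\mathcal I$ under the affine reflections that fix the solution. It is therefore congruent to its antisymmetrization, which is divisible by $\Delta$. By \eqref{ideal} the numerator lies in $\mathcal I$, and the residue vanishes. This completes the proof of the proposition.

\end{document}
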